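\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathcal A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bDelta}{{\boldsymbol\Delta}}
\newcommand{\bPi}{{\boldsymbol\Pi}}
\newcommand{\bPsi}{{\boldsymbol\Psi}}
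\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Stable Compressed Sensing of Analog Signals\\ at the Minimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal built from $k$ unknown generators of a shift-invariant space, out of $m$ generators with period $T$, is determined by samples taken at rate $2k/T$. No lower rate suffices for all such signals. For $k\ge2$, the known stability bounds at this rate deteriorate as $m$ grows. In this paper we construct, for all $k$ and $m$, an explicit filter bank of rate exactly $2k/T$ whose condition number is at most $(2k)^{2k^2}$, however large $m$ is. The bank combines coefficients taken at different times, and its analysis rests on a linearization of the power sums by generalized Clifford matrices. Its period is exponential in $m$. For fixed $k$, a variant has period polynomial in $m$ and condition number polynomial in $\log m$. Some growth of the period is necessary, since at any fixed period and rate the condition number grows as a power of $m$. We also prove a lower bound valid for every period. It shows that the condition number at the minimal rate must grow with $k$, and that at rate $r/T$, with $r\ge 2k+1$ and $m\ge4k$, the best condition number is $r/(r-2k)$ up to absolute constants.
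\end{abstract}

\section{Introduction}

The rate at which an analog signal has to be sampled depends on what is known about it beforehand. A widely used prior is that the signal lies in a shift-invariant (SI) space, spanned by the shifts of $m$ generators by multiples of a period $T$. Splines, pulse trains and multiband signals are all of this type. Such a signal has $m$ free coefficients per period, and can be acquired by a filter bank operating at rate $m/T$.

Far fewer samples are needed when only $k$ generators are active, even if their identity is unknown. The signal then belongs to a union of subspaces, on which invertible sampling requires a rate of at least $2k/T$ \cite{LD08,BD09}. Eldar \cite{E09} showed how to reach this rate. The main theorem of that paper converts any $p\times m$ compressed sensing (CS) matrix into a bank of $p$ analog filters, each sampled at rate $1/T$, which inherits the recovery properties of the matrix. With $p=2k$ the samples determine the signal. With $p$ of order $k\log(m/k)$, random matrices also provide stability constants that do not depend on $m$.

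As pointed out in \cite{E09}, invertibility leaves open how stable recovery can be at the minimal rate. A compactness argument gives some finite constant for each $m$, so the real issue is how the constant behaves when $m\gg k$, which is the regime where sparsity is most useful. Results on block sparsity \cite{BD09,EM09,BCDH10} can be used to remove the logarithmic factor from the rate, but their bounds diverge as the rate approaches $2k/T$. At that rate itself, a bound independent of $m$ was, to our knowledge, available only for $k=1$ \cite{LS73,FGI24}.

Here we show that no oversampling is needed for any $k$. We construct a filter bank of rate exactly $2k/T$ such that any two signals with $k$ active generators, having coefficients $\bd,\bd'$ and samples $\by,\by'$, satisfy
\begin{equation}\label{eq:intro}
(2k)^{-2k^2}\|\bd-\bd'\|\le\|\by-\by'\|\le\|\bd-\bd'\|.
\end{equation}
The assumptions on the generators are those of \cite{E09}, the construction is deterministic, and each sample involves one coefficient from each generator. What changes is the period: we use $2kL$ filters sampled once every $LT$ seconds. This change cannot be avoided. Every bank of rate $2k/T$ with $L=1$, and in particular every such bank obtained from \cite{E09}, has condition number $\Omega(m^{1/4})$ for fixed $k$. We also show how to trade the period against the condition number, and determine the order of the best condition number at all rates from $(2k+1)/T$ upward.

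The construction starts from the fact that the first $2k$ power sums cannot all vanish at a nonzero vector with at most $2k$ nonzero entries. Since power sums treat all coordinates alike, they detect such vectors equally well in every dimension. They are not linear measurements, but each of them is a power of a linear matrix function, and we use the coefficients of these functions as the blocks of a sensing matrix. The algebraic tools are classical, and are credited in Section~\ref{sec:det}. Our results concern the limits of sampling: the constant in (\ref{eq:intro}) and the period are both large, and we do not claim that either is optimal.

Section~\ref{sec:back} fixes the sampling model. In Section~\ref{sec:union} we define stability, relate it to recovery, and discuss earlier work. Section~\ref{sec:det} derives an inversion formula for block matrices, which is applied in Section~\ref{sec:main} to prove the main results. Lower bounds are given in Section~\ref{sec:lower}, and two examples in Section~\ref{sec:examples}.

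\section{Background: Filter Banks on SI Spaces}
\label{sec:back}

Let $a_1(t),\ldots,a_m(t)\in L_2$, and let $\A$ be the space of signals
\begin{equation}\label{eq:si}
x(t)=\sum_{\ell=1}^m\sum_{n\in\ZZ}d_\ell[n]a_\ell(t-nT),
\qquad \|\bd\|^2=\sum_{\ell,n}|d_\ell[n]|^2<\infty .
\end{equation}
We assume that the shifts form a Riesz basis of $\A$, so that
\begin{equation}\label{eq:riesz}
\alpha\|\bd\|^2\le\|x\|^2\le\beta\|\bd\|^2
\end{equation}
with $0<\alpha\le\beta<\infty$. Write $\inner{s}{x}=\int s^*(t)x(t)\,dt$. There are then functions $v_\ell(t)\in L_2$, for instance the generators of the dual Riesz basis, such that
\begin{equation}\label{eq:dual}
d_\ell[n]=\inner{v_\ell(t-nT)}{x(t)},\qquad x\in\A .
\end{equation}
Any of the biorthogonal sets constructed in \cite{E09} may be used here.

A \emph{bank of period $L$} consists of $P$ functions $s_i(t)\in L_2$ and produces the samples
\begin{equation}\label{eq:bank}
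y_i[n]=\inner{s_i(t-nLT)}{x(t)},\qquad 1\le i\le P,\quad n\in\ZZ .
\end{equation}
Its rate is $r/T$, where $r=P/L$. Let $\by[n]\in\CC^P$ collect the samples at time $n$. Let $\bd_\ell[n]\in\CC^L$ have entries $d_\ell[nL+u]$, $0\le u<L$, and stack these $m$ vectors into $\bd[n]$.

Consider a matrix $\bA=[\bA_1,\ldots,\bA_m]$ with blocks of size $P\times L$. The \emph{bank associated with $\bA$} is
\begin{equation}\label{eq:filters}
s_i(t)=\sum_{\ell=1}^m\sum_{u=0}^{L-1}[\bA_\ell]_{iu}^*\,v_\ell(t-uT).
\end{equation}
By (\ref{eq:dual}), its samples are
\begin{equation}\label{eq:yAd}
\by[n]=\bA\bd[n],\qquad n\in\ZZ .
\end{equation}
The samplers of \cite[Theorem~2]{E09} are the case $L=1$, optionally followed by an invertible discrete-time filter that is absorbed into the functions $s_i(t)$.

\section{Stability on a Union of SI Subspaces}
\label{sec:union}

Let $\U_k$ be the set of signals (\ref{eq:si}) in which at most $k$ of the sequences $d_\ell$ are nonzero. Throughout the paper,
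\[
q=2k,\qquad 2\le q\le m .
\]
The differences of signals in $\U_k$ are exactly the signals in $\U_q$. The \emph{condition number} $\kappa$ of a bank is the smallest ratio $\sigma_+/\sigma_-$ of positive constants for which
\begin{equation}\label{eq:stable}
\sigma_-\|\bd\|\le\|\by\|\le\sigma_+\|\bd\|\qquad\text{for all }x\in\U_q .
\end{equation}
We set $\kappa=\infty$ if there are no such constants. This is the notion of stable sampling in \cite{LD08}, written in terms of coefficients. Using $\|x\|$ in place of $\|\bd\|$ changes $\kappa$ by a factor of at most $\sqrt{\beta/\alpha}$.

\subsection{Reduction to a Finite Problem}

For $S\subseteq\{1,\ldots,m\}$, let $\bA_S$ consist of the blocks $\bA_\ell$ with $\ell\in S$. Matrix norms are spectral norms, and $\sigma_{\min}(\bA_S)=\min_{\|\bw\|=1}\|\bA_S\bw\|$. Define
\[
\kappa(\bA)=\frac{\max_{|S|=q}\|\bA_S\|}{\min_{|S|=q}\sigma_{\min}(\bA_S)} .
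\]
Nothing is lost by considering only banks of the form (\ref{eq:filters}).

\begin{proposition}\label{prop:reduce}
The bank associated with $\bA$ has condition number $\kappa(\bA)$. Conversely, for every bank (\ref{eq:bank}) with $\kappa<\infty$ there is a $P\times mL$ matrix $\bA$ with $\kappa(\bA)\le\kappa$. In particular, such a bank has $r\ge q$.
\end{proposition}
\begin{IEEEproof}
The first statement follows from (\ref{eq:yAd}). For the second, (\ref{eq:stable}) shows that the map $\bd\mapsto\by$ is bounded on the coefficients of each generator, and hence on all of $\ell_2(\ZZ;\CC^{mL})$. It commutes with shifts in $n$. In the Fourier domain it is therefore multiplication by an essentially bounded matrix function $\bA(e^{j\omega})$. For each $S$ of size $q$, (\ref{eq:stable}) gives
\[
\sigma_-^2\bI\preceq\bA_S^H(e^{j\omega})\bA_S(e^{j\omega})\preceq\sigma_+^2\bI
\]
for almost every $\omega$. There are finitely many sets $S$, so one value of $\omega$ serves for all of them, and we take $\bA=\bA(e^{j\omega})$. Since $\bA_S$ is injective, $P\ge qL$.
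\end{IEEEproof}

A bound on $\kappa(\bA)$ gives a recovery guarantee. Suppose that we observe $\by[n]=\bA\bd[n]+\be[n]$, with noise $\be\in\ell_2$. As in the continuous-to-finite block of \cite{ME08,ME09}, we form the finite matrix $\bQ=\sum_n\by[n]\by^H[n]$. We then choose
\begin{equation}\label{eq:decode}
\hat S\in\arg\min_{|S|=k}\tr\big((\bI-\bA_S\bA_S^\dagger)\bQ\big),
\end{equation}
and let $\hat\bd[n]$ equal $\bA_{\hat S}^\dagger\by[n]$ on $\hat S$ and zero elsewhere. The following standard estimate also covers signals that are only approximately sparse.

\begin{proposition}\label{prop:decode}
Suppose that $\sigma_{\min}(\bA_S)\ge1/K$ and $\|\bA_S\|\le1$ whenever $|S|=q$. For $x\in\A$, let $\eta=\min_{|S|=k}\sum_{\ell\notin S}\|d_\ell\|$. Then
\[
\|\hat\bd-\bd\|\le 2K\|\be\|+(2K+1)\eta .
\]
\end{proposition}
\begin{IEEEproof}
Let $\bd'$ be the restriction of $\bd$ to a set that attains $\eta$. Then $\|\bd-\bd'\|\le\eta$ and $\|\by-\bA\bd'\|\le\|\be\|+\eta$. The trace in (\ref{eq:decode}) is the squared distance from $\by$ to the sample sequences of signals supported on $S$. Hence $\|\by-\bA\hat\bd\|\le\|\be\|+\eta$ as well. Since $\hat\bd-\bd'$ involves at most $q$ generators, $\|\hat\bd-\bd'\|\le2K(\|\be\|+\eta)$.
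\end{IEEEproof}

\subsection{Previous Work on Stable Sampling}

Bounding $\kappa(\bA)$ amounts to establishing a block restricted isometry property \cite{EM09}. Random matrices have this property with $P=O(kL+k\log(m/k))$ rows \cite{BD09,EM09,BCDH10}, and the benefit of long blocks for convex recovery is analyzed in \cite{SPH09}. For large $L$, a Gaussian matrix gives $\kappa=O(r/(r-q))$ at every $r>q$, as we recall in Section~\ref{sec:lower}. At $r=q$ the matrices $\bA_S$ are square, and this bound says nothing. For $L=1$, the poor conditioning of the worst square submatrix is studied in \cite{FM12} for general frames and in \cite{S26} for Gaussian matrices.

A matrix with $r=q$ and $\kappa(\bA)<\infty$ is a parity-check matrix of a maximum distance separable array code of length $m$ that corrects $q$ erasures. The numerical stability of such codes has been investigated in coded computation. The bounds obtained there for the recovery matrices, $O(m^{2q})$ in \cite{FC21} and $O(m^{q+5.5})$ in \cite{RT19}, again grow with $m$.

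The closest precedent for our result is the construction of equi-isoclinic subspaces from anticommuting matrices by Lemmens and Seidel \cite{LS73}, refined by Fickus, Gomez-Leos and Iverson \cite{FGI24}. It provides arbitrarily many $L$-dimensional subspaces of $\CC^{2L}$, for suitable $L$, with pairwise angles bounded away from zero. This settles the case $k=1$. The usual passage from pairs to larger sets uses block coherence \cite{EKB10}, which for large $m$ is at least about $r^{-1/2}$. It therefore needs $r>(q-1)^2$, and reaches $r=q$ only when $q=2$. For larger $q$ we have to analyze $q$ blocks jointly.

\section{Linearized Power Sums}
\label{sec:det}

\subsection{Generalized Clifford Matrices}

Fix integers $b,N\ge1$ and put $\zeta_b=e^{j2\pi/b}$. Consider a space of dimension $b^N$ with orthonormal basis $\{\be_z:z\in(\ZZ/b\ZZ)^N\}$. For $1\le h\le N$ define the unitary matrix
\begin{equation}\label{eq:X}
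\bX_{bh}\be_z=\zeta_b^{\,z_1+\cdots+z_{h-1}}\,\be_{z+1_h},
\end{equation}
where $z+1_h$ is obtained by adding one, modulo $b$, to the $h$th digit of $z$. For $b=1$ this is the scalar $1$. These matrices generate a generalized Clifford algebra, and the next identity is classical \cite{M67,C78}.

\begin{proposition}\label{prop:cliff}
For all $c_1,\ldots,c_N\in\CC$,
\[
\Big(\sum_{h=1}^Nc_h\bX_{bh}\Big)^b=\Big(\sum_{h=1}^Nc_h^b\Big)\bI .
\]
\end{proposition}
\begin{IEEEproof}
From (\ref{eq:X}), $\bX_{bh}^b=\bI$, and $\bX_{bh}\bX_{bg}=\zeta_b\bX_{bg}\bX_{bh}$ for $g<h$. If $\bY\bX=\zeta_b\bX\bY$ and $0<i<b$, the coefficient of $\bX^i\bY^{b-i}$ in $(\bX+\bY)^b$ is the Gaussian binomial coefficient
\[
\prod_{l=1}^i\frac{1-\zeta_b^{\,b-l+1}}{1-\zeta_b^{\,l}}=0 .
\]
Thus $(\bX+\bY)^b=\bX^b+\bY^b$. Apply this with $\bX=\sum_{g<h}c_g\bX_{bg}$ and $\bY=c_h\bX_{bh}$, for $h=2,\ldots,N$.
\end{IEEEproof}

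\subsection{An Inversion Formula}

Let $\V_1,\ldots,\V_q$ be nonzero finite-dimensional complex Hilbert spaces, and let $\V=\V_1\otimes\cdots\otimes\V_q$. For $1\le b,i\le q$, let $\bM_{bi}$ be an operator on $\V_b$. We also regard it as an operator on $\V$ that acts as the identity on the other factors. In the block matrix $\bM=[\bM_{bi}]$ on $\V^q$, entries from different rows then commute. Define its determinant by
\[
\bDelta=\sum_\pi\sgn(\pi)\,\bM_{1\pi(1)}\otimes\cdots\otimes\bM_{q\pi(q)},
\]
and define the signed cofactor $\bC_{bi}$ of the entry $(b,i)$ in the same way. Each product in these expressions contains at most one entry from each row. The usual expansions therefore remain valid:
\begin{equation}\label{eq:laplace}
\sum_{i=1}^q\bC_{qi}\bM_{qi}=\bDelta,\qquad
\sum_{b=1}^q\bC_{bi}\bM_{bl}=\delta_{il}\bDelta .
\end{equation}
For $\bc\in\CC^q$ we write $\bM_b(\bc)=\sum_ic_i\bM_{bi}$.

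Such determinants underlie Atkinson's multiparameter spectral theory \cite{A72}, in which $\bDelta$ is invertible exactly when no $\bc\ne0$ makes all the $\bM_b(\bc)$ singular. Closely related uses of linearized forms appear in the construction of Ulrich modules on complete intersections \cite{HUB91} and in determinantal formulas for resultants \cite{ES03}. We need a bound on the inverse, and so we derive a formula for it. The proof adapts the orthogonality of decomposable eigenvectors from Atkinson's theory, but does not rely on any of these results.

\begin{theorem}\label{thm:inverse}
Suppose that $\bM_b(\bc)^b=f_b(\bc)\bI$ for all $\bc\in\CC^q$ and $1\le b\le q$, where $f_b$ is a homogeneous polynomial of degree $b$. Let
\[
J(\bc)=\det\big[\partial f_b/\partial c_i\big]_{1\le b,i\le q-1}.
\]
Suppose also that $Z$ is a set of $(q-1)!$ distinct points $\bc$ satisfying
\begin{equation}\label{eq:Z}
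c_q=1,\qquad f_1(\bc)=\cdots=f_{q-1}(\bc)=0,\qquad J(\bc)f_q(\bc)\ne0 .
\end{equation}
Then $\bM$ is invertible, and block $(i,b)$ of $\bM^{-1}$ is $\bR\bC_{bi}$, where
\begin{equation}\label{eq:R}
\bR=\sum_{\bc\in Z}\frac{1}{J(\bc)f_q(\bc)}\bigotimes_{b=1}^q\bM_b(\bc)^{b-1}
\end{equation}
and zeroth powers are identities.
\end{theorem}
\begin{IEEEproof}
By the second identity in (\ref{eq:laplace}), it suffices to prove that $\bR\bDelta=\bI$. Let $\W=\V_1\otimes\cdots\otimes\V_{q-1}$, and regard the cofactors $\bC_{qi}$ as operators on $\W$. For $\bc\in Z$ put
\[
\bN(\bc)=\bigotimes_{b<q}\bM_b(\bc)^{b-1},\qquad
\E_{\bc}=\bigotimes_{b<q}\ker\bM_b(\bc)\subseteq\W .
\]
For $b<q$ we have $\bM_b(\bc)^b=0$, which implies $\dim\ker\bM_b(\bc)\ge(\dim\V_b)/b$. Hence
\begin{equation}\label{eq:dim}
\dim\E_{\bc}\ge\frac{\dim\W}{(q-1)!}.
\end{equation}

We claim that for $\bc,\bc'\in Z$, $\bw\in\E_{\bc'}$ and $1\le i\le q$,
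\begin{equation}\label{eq:orth}
\bN(\bc)\bC_{qi}\bw=
\begin{cases}
c_iJ(\bc)\,\bw,&\bc'=\bc,\\
0,&\bc'\ne\bc .
\end{cases}
\end{equation}
By linearity we may take $\bw=\bigotimes_{b<q}\bw_b$ with $\bM_b(\bc')\bw_b=0$, and test (\ref{eq:orth}) against a product $\phi=\bigotimes_{b<q}\phi_b$ of linear functionals. Let $\bF$ be the scalar $(q-1)\times q$ matrix with entries
\[
F_{bl}=\phi_b\big(\bM_b(\bc)^{b-1}\bM_{bl}\bw_b\big).
\]
Then $\phi(\bN(\bc)\bC_{qi}\bw)$ equals $(-1)^{q+i}$ times the minor of $\bF$ that omits column $i$. We have $\bF\bc=0$ because $\bM_b(\bc)^b=0$, and $\bF\bc'=0$ because $\bM_b(\bc')\bw_b=0$. If $\bc\ne\bc'$, these two vectors are linearly independent, since both have last entry $1$. The rank of $\bF$ is then at most $q-2$, and all the minors vanish.

Now let $\bc'=\bc$. Differentiating the polynomial identity $\bM_b(\bc)^b=f_b(\bc)\bI$ gives
\[
\sum_{\nu=0}^{b-1}\bM_b(\bc)^{\nu}\,\bM_{bl}\,\bM_b(\bc)^{b-1-\nu}
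=\frac{\partial f_b}{\partial c_l}(\bc)\,\bI .
\]
When this is applied to $\bw_b$, only the term $\nu=b-1$ remains. Therefore $F_{bl}=\phi_b(\bw_b)\,\partial f_b/\partial c_l$, and the signed minors of $\bF$ are $\phi(\bw)$ times those of the $(q-1)\times q$ Jacobian matrix of $f_1,\ldots,f_{q-1}$ at $\bc$. That matrix has rank $q-1$, and by Euler's identity its kernel is spanned by $\bc$. Its vector of signed minors lies in the kernel and has last entry $J(\bc)$, so it equals $J(\bc)\bc$. This proves (\ref{eq:orth}).

The case $i=q$ of (\ref{eq:orth}) shows that the sum of the spaces $\E_{\bc}$, $\bc\in Z$, is direct. By (\ref{eq:dim}) this sum is all of $\W$. Let $\bPi_{\bc}$ be the corresponding, possibly oblique, projections. Then $\sum_{\bc}\bPi_{\bc}=\bI$, and (\ref{eq:orth}) states that $\bN(\bc)\bC_{qi}=c_iJ(\bc)\bPi_{\bc}$. Using the first identity in (\ref{eq:laplace}),
\begin{align*}
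\big(\bN(\bc)\otimes\bM_q(\bc)^{q-1}\big)\bDelta
&=\sum_{i=1}^q c_iJ(\bc)\,\bPi_{\bc}\otimes\bM_q(\bc)^{q-1}\bM_{qi}\\
&=J(\bc)f_q(\bc)\,\bPi_{\bc}\otimes\bI .
\end{align*}
Dividing by $J(\bc)f_q(\bc)$ and summing over $Z$ gives $\bR\bDelta=\bI$.
\end{IEEEproof}

\section{Stable Sampling at the Minimal Rate}
\label{sec:main}

We now build sensing matrices all of whose submatrices $\bA_S$, $|S|=q$, can be inverted by Theorem~\ref{thm:inverse}. We first assign one digit in (\ref{eq:X}) to each generator. We then shorten the period by letting the generators share digits.

\subsection{A Bound Independent of the Number of Generators}

Take $N=m$, and for $1\le b\le q$ let $\V_b$ be the space on which the matrices $\bX_{b1},\ldots,\bX_{bm}$ act. Their tensor product $\V$ has dimension $L=(q!)^m$, and we identify it with $\CC^L$ by listing the product basis in any order. Define the $qL\times mL$ matrix
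\begin{equation}\label{eq:A}
\bA=\frac1q
\begin{bmatrix}
\bI&\bI&\cdots&\bI\\
\bX_{21}&\bX_{22}&\cdots&\bX_{2m}\\
\vdots&\vdots&&\vdots\\
\bX_{q1}&\bX_{q2}&\cdots&\bX_{qm}
\end{bmatrix},
\end{equation}
in which row $b$ acts on the factor $\V_b$.

\begin{theorem}\label{thm:main}
Let $k\ge1$, $m\ge2k$ and $K=(2k)^{2k^2}$. The bank (\ref{eq:filters}) associated with the matrix (\ref{eq:A}) has rate exactly $2k/T$, and
\[
K^{-1}\|\bd\|\le\|\by\|\le\|\bd\|\qquad\text{for all }x\in\U_{2k}.
\]
If the samples of $x\in\U_k$ are corrupted by $\be\in\ell_2$, then the signal $\hat x$ recovered through (\ref{eq:decode}) satisfies $\|\hat x-x\|\le2K\sqrt\beta\,\|\be\|$.
\end{theorem}
\begin{IEEEproof}
The rate is $qL/(LT)=2k/T$. Fix $S=\{\ell_1,\ldots,\ell_q\}$ and let $\bM=q\bA_S$, so that $\bM_{bi}=\bX_{b\ell_i}$. The norm of a $q\times q$ block matrix is at most $q$ times the largest norm of a block. Hence $\|\bA_S\|\le1$.

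By Proposition~\ref{prop:cliff}, $\bM_b(\bc)^b=f_b(\bc)\bI$ with
\[
f_b(\bc)=c_1^b+\cdots+c_q^b,
\]
whatever the set $S$. Let $Z$ consist of the $(q-1)!$ orderings of the $q$th roots of unity that end in $1$. At these points $f_1=\cdots=f_{q-1}=0$ and $f_q=q$. Moreover,
\[
J(\bc)=\det\big[b\,c_i^{\,b-1}\big]_{b,i<q}=(q-1)!\prod_{i<l<q}(c_l-c_i).
\]
The Vandermonde matrix of all $q$ roots is a Fourier matrix, whose determinant has modulus $q^{q/2}$. Since $\prod_{i<q}|1-c_i|=q$, it follows that
\begin{equation}\label{eq:Jf}
|J(\bc)f_q(\bc)|=(q-1)!\,q^{q/2},\qquad\bc\in Z .
\end{equation}
Thus Theorem~\ref{thm:inverse} applies.

The entries of $\bM$ are unitary, so $\|\bC_{bi}\|\le(q-1)!$ and $\|\bM_b(\bc)\|\le q$ for $\bc\in Z$. From (\ref{eq:R}) and (\ref{eq:Jf}),
\[
\|\bR\|\le q^{q(q-1)/2-q/2}=q^{q^2/2-q}.
\]
Using $q!\le q^{q-1}$, we conclude that
\[
\|\bA_S^{-1}\|=q\|\bM^{-1}\|\le q\cdot q!\cdot q^{q^2/2-q}\le q^{q^2/2}=K .
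\]
The bounds on $\|\by\|$ now follow from (\ref{eq:yAd}). The recovery bound follows from Proposition~\ref{prop:decode} and (\ref{eq:riesz}).
\end{IEEEproof}

Theorem~\ref{thm:main} is our main result. Each matrix (\ref{eq:X}) has one nonzero entry per row, so the sampling functions are simply
\begin{equation}\label{eq:explicit}
s_i(t)=\frac1q\sum_{\ell=1}^m\theta_{i\ell}\,v_\ell(t-u_{i\ell}T),
\end{equation}
with roots of unity $\theta_{i\ell}$ and integer delays $0\le u_{i\ell}<L$. A sample is thus a sum of $m$ coefficients with weights of equal magnitude, just as when a partial Fourier matrix is used in \cite{E09}. The gain in stability comes from the delays.

When the generators and the functions $v_\ell(t)$ are real, real samples at the same rate suffice. Indeed, replacing every complex entry of $\bA$ by its real $2\times2$ representation doubles both $P$ and $L$, and preserves the extreme singular values of every $\bA_S$.

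\subsection{Shortening the Period}

The hypotheses (\ref{eq:Z}) survive small perturbations of the power sums. We exploit this by representing the generators by nearly disjoint subsets of a small set of digits, chosen greedily as in the designs of \cite{NW94}.

\begin{theorem}\label{thm:short}
For every $k\ge1$ there is a constant $C_k$ with the following property. For all $m\ge2k$ and every integer $\tau\ge1$, there is a bank of rate exactly $2k/T$ with
\[
\log L\le C_k\,\tau\,m^{1/\tau},\qquad \kappa\le C_k\,\tau^{k(2k+1)} .
\]
\end{theorem}
\begin{IEEEproof}
At each of the $(q-1)!$ points used in the proof of Theorem~\ref{thm:main}, we have $|c_i|=1$ and, by (\ref{eq:Jf}), $|Jf_q|\ge2$. Apply the implicit function theorem at each point, in the variables $c_1,\ldots,c_{q-1}$. It gives an $\epsilon>0$, depending only on $q$, with the following property. If the coefficients of homogeneous polynomials $f_1,\ldots,f_q$ of degrees $1,\ldots,q$ are within $\epsilon$ of those of the power sums, then there are $(q-1)!$ distinct points satisfying (\ref{eq:Z}), together with
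\begin{equation}\label{eq:perturb}
\max_i|c_i|\le2,\qquad |J(\bc)f_q(\bc)|\ge1 .
\end{equation}

Let $\mu=\lceil q!/\epsilon\rceil$, $D=\mu\tau$ and $\Gamma=\lceil2^\mu m^{1/\tau}\rceil$. Consider words of length $D$ over an alphabet of size $\Gamma$. At most $2^D\Gamma^{D-\tau}$ words agree with a given word in $\tau$ or more positions. A greedy selection therefore yields at least $\Gamma^\tau/2^D\ge m$ words, any two of which agree in fewer than $\tau$ positions. Identify a word with its set of (position, letter) pairs. With $N=D\Gamma$, we obtain sets $B_1,\ldots,B_m\subseteq\{1,\ldots,N\}$ such that
\[
|B_\ell|=D,\qquad |B_\ell\cap B_{\ell'}|<D/\mu\quad(\ell\ne\ell').
\]

Use the matrices (\ref{eq:X}) with this $N$. The period is $L=(q!)^N$, and $N\le\mu2^{\mu+1}\tau m^{1/\tau}$, which gives the bound on $\log L$. Let $\bA$ be the $qL\times mL$ matrix whose block $(b,\ell)$ is
\[
D^{-1/b}\sum_{h\in B_\ell}\bX_{bh}.
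\]
Fix $S=\{\ell_1,\ldots,\ell_q\}$ and let $\bM=\bA_S$. By Proposition~\ref{prop:cliff}, $\bM_b(\bc)^b=f_b(\bc)\bI$, where
\[
f_b(\bc)=\frac1D\sum_{h=1}^N\Big(\sum_{i:\,h\in B_{\ell_i}}c_i\Big)^b
=\sum_{i_1,\ldots,i_b}\frac{|B_{\ell_{i_1}}\cap\cdots\cap B_{\ell_{i_b}}|}{D}\,c_{i_1}\cdots c_{i_b}.
\]
The terms with $i_1=\cdots=i_b$ form the $b$th power sum, and every other term has weight below $1/\mu$. Each coefficient of $f_b$ is therefore within $q!/\mu\le\epsilon$ of that of the power sum. Hence Theorem~\ref{thm:inverse} applies, with points satisfying (\ref{eq:perturb}).

Every block of $\bM$ has norm at most $D$. Consequently,
\[
\|\bM\|\le qD,\qquad
\|\bC_{bi}\|\le(q-1)!\,D^{q-1},\qquad
\|\bR\|\le(q-1)!\,(2qD)^{q(q-1)/2}.
\]
These bounds do not depend on $S$, and so
\[
\kappa(\bA)\le(q!)^2(2q)^{q(q-1)/2}D^{q(q+1)/2}.
\]
Since $D=\mu\tau$ and $q(q+1)/2=k(2k+1)$, the theorem follows.
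\end{IEEEproof}

Two choices of $\tau$ are of particular interest when $k$ is fixed. For any fixed $\delta>0$, taking $\tau=\lceil1/\delta\rceil$ keeps $\kappa$ bounded in $m$, with period $\exp(O(m^\delta))$. Taking $\tau=\lceil\log m\rceil$ gives a period polynomial in $m$, with $\kappa=O((\log m)^{k(2k+1)})$. As with $p=2k$ in \cite{E09}, the support is found by a combinatorial search. For the second choice and fixed $k$, evaluating (\ref{eq:decode}) from $\bQ$ takes a number of arithmetic operations polynomial in $m$.

\section{Limits on Stability}
\label{sec:lower}

The banks above have periods that grow with $m$, and our bounds on their condition numbers grow with $k$. We next show that both kinds of growth are necessary, for arbitrary sampling functions $s_i(t)\in L_2$. The first bound is a standard volume comparison. The second averages a resolvent identity over the blocks, in the spirit of the barrier method \cite{BSS12}.

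\begin{theorem}\label{thm:lower}
Every bank of period $L$ and rate $r/T$, with $r\ge q$, satisfies
\begin{equation}\label{eq:lowm}
\kappa\ge\frac{1}{\sqrt2}\Big((m-q+2)^{\frac{1}{2(r-q+2)L}}-1\Big).
\end{equation}
If $m\ge2q$, then regardless of $L$,
\begin{equation}\label{eq:lowk}
\kappa\ge\frac{q-1}{2(r-q+2)} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
We may assume that $\kappa<\infty$. By Proposition~\ref{prop:reduce} and scaling, there is an $rL\times mL$ matrix $\bA$ with $\sigma_{\min}(\bA_S)\ge1/\kappa$ and $\|\bA_S\|\le1$ for all $|S|=q$.

To prove (\ref{eq:lowm}), fix a set $S$ of size $q-2$ and a unit vector $\bw\in\CC^L$. Let $\bP$ be the orthogonal projection onto the orthogonal complement of the range of $\bA_S$, a space of real dimension $2(r-q+2)L$. The $m-q+2$ points $\bP\bA_\ell\bw$, $\ell\notin S$, lie in its unit ball. The difference of two of them is the image under $\bA$ of a vector that is supported on $q$ blocks and has norm at least $\sqrt2$. The points are therefore at distance at least $\sqrt2/\kappa$ from each other. Comparing volumes gives $m-q+2\le(1+\sqrt2\kappa)^{2(r-q+2)L}$, which is (\ref{eq:lowm}).

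To prove (\ref{eq:lowk}), let $\bG$ be the orthogonal projection onto the range of $\bA^H$, partitioned into $L\times L$ blocks. Then $\tr\bG\le rL$. Averaging $\bA_S\bA_S^H\preceq\bI$ over the sets of size $q$ shows that $\|\bA\|^2\le m/q$. Hence $\bG\succeq(q/m)\bA^H\bA$, and the principal submatrices of $\bG$ satisfy
\[
\bG_{SS}\succeq\gamma_0\bI\quad\text{for }|S|\le q,\qquad
\gamma_0=\frac{q}{m\kappa^2}\le\frac12 .
\]
For $0\le\gamma<\gamma_0$, $|S|=\nu<q$ and $\ell\notin S$, define
\begin{align*}
g_S(\gamma)&=\frac1L\tr\big((\bG_{SS}-\gamma\bI)^{-1}\big),\\
\bPsi_{S,\ell}(\gamma)&=\bG_{\ell\ell}-\gamma\bI-\bG_{\ell S}(\bG_{SS}-\gamma\bI)^{-1}\bG_{S\ell},
\end{align*}
where terms involving an empty set $S$ are zero. The matrix $\bPsi_{S,\ell}(\gamma)$ is a Schur complement of a positive definite matrix, and so is positive definite.

Since $\bG^2=\bG$, we have $\sum_{\ell\notin S}\bG_{S\ell}\bG_{\ell S}=\bG_{SS}-\bG_{SS}^2$. Letting $\lambda$ range over the $\nu L$ eigenvalues of $\bG_{SS}$, we obtain
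\[
\sum_{\ell\notin S}\tr\bPsi_{S,\ell}(\gamma)
=\tr\bG-(m-\nu)L\gamma-\sum_\lambda\Big(\lambda+\frac{\lambda(1-\lambda)}{\lambda-\gamma}\Big).
\]
Each term of the last sum equals $1-\gamma+\gamma(1-\gamma)/(\lambda-\gamma)$. Therefore
\begin{equation}\label{eq:schur}
0<\frac1L\sum_{\ell\notin S}\tr\bPsi_{S,\ell}(\gamma)
\le r-\nu-(m-2\nu)\gamma-\gamma(1-\gamma)g_S(\gamma).
\end{equation}

We use (\ref{eq:schur}) twice. First take $\nu=q-1$. Since $m\ge2\nu$ and $g_S(0)\le g_S(\gamma)$, letting $\gamma\to\gamma_0$ gives
\begin{equation}\label{eq:gup}
g_S(0)\le\frac{2(r-q+1)}{\gamma_0}=\frac{2(r-q+1)m\kappa^2}{q},\qquad|S|=q-1 .
\end{equation}
Next take $\nu=q-2$ and $\gamma=0$. The mean of the eigenvalues of $\bPsi_{S,\ell}(0)$, taken also over all pairs $(S,\ell)$, is at most $(r-q+2)/(m-q+2)$. By convexity, the mean of their reciprocals is at least $(m-q+2)/(r-q+2)$. Now $\bPsi_{S,\ell}(0)^{-1}$ is the diagonal block indexed by $\ell$ in $\bG_{S'S'}^{-1}$, where $S'=S\cup\{\ell\}$. The average of $g_{S'}(0)$ over the sets of size $q-1$ is thus at least
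\[
\frac{(q-1)(m-q+2)}{r-q+2}\ge\frac{(q-1)m}{2(r-q+2)} .
\]
Comparing with (\ref{eq:gup}), we find
\[
\kappa^2\ge\frac{q(q-1)}{4(r-q+1)(r-q+2)},
\]
which implies (\ref{eq:lowk}).
\end{IEEEproof}

With $L=1$ and $r=2k$, (\ref{eq:lowm}) becomes $\kappa\ge((m-2k+2)^{1/4}-1)/\sqrt2$. No choice of the matrix or the filters in \cite{E09} can therefore reproduce Theorem~\ref{thm:main} or Theorem~\ref{thm:short}. More generally, for fixed $k$ and $r$, a bounded condition number requires $L=\Omega(\log m)$.

Let $\kappa^\star(m,k,r)$ be the infimum of $\kappa$ over all banks of rate $r/T$, of any period, where $r$ is rational. We can now summarize the tradeoff between rate and stability.

\begin{corollary}\label{cor:law}
The quantity $\sup_m\kappa^\star(m,k,r)$ is finite if and only if $r\ge2k$. For all $m\ge4k$,
\begin{equation}\label{eq:crit}
\frac{2k-1}{4}\le\kappa^\star(m,k,2k)\le(2k)^{2k^2},
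\end{equation}
and for $r\ge2k+1$,
\begin{equation}\label{eq:law}
\frac1{13}\cdot\frac{r}{r-2k}\le\kappa^\star(m,k,r)\le8\cdot\frac{r}{r-2k}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
The upper bound in (\ref{eq:law}) is the usual Gaussian estimate, and holds for all $r>q$ and $m\ge q$. Let $\bA$ be an $rL\times mL$ matrix of independent real standard Gaussian variables. By \cite[Theorem~II.13]{DS01}, for $|S|=q$ and $\delta>0$ the singular values of $\bA_S/\sqrt L$ lie in $[\sqrt r-\sqrt q-\delta,\ \sqrt r+\sqrt q+\delta]$ with probability at least $1-2e^{-L\delta^2/2}$. Take $\delta=(\sqrt r-\sqrt q)/2$, and choose $L$ such that $rL$ is an integer and $2\binom mq e^{-L\delta^2/2}<1$. Some realization then has
\[
\kappa(\bA)\le\frac{3\sqrt r+\sqrt q}{\sqrt r-\sqrt q}\le\frac{8r}{r-q}.
\]
Together with Proposition~\ref{prop:reduce} and Theorem~\ref{thm:main}, this proves the first statement. The bounds (\ref{eq:crit}) follow from (\ref{eq:lowk}) and Theorem~\ref{thm:main}.

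Finally, if $r\ge q+1$, then $r-q+2\le3(r-q)$. Since $q-1\ge q/2$, (\ref{eq:lowk}) gives $q/(r-q)\le12\kappa$. As $\kappa\ge1$, we have $r/(r-q)=1+q/(r-q)\le13\kappa$.
\end{IEEEproof}

\section{Examples}
\label{sec:examples}

\subsection{One Active Generator}

For $k=1$, the matrix (\ref{eq:A}) reduces to an equi-isoclinic family of the type in \cite{LS73,FGI24}, and its condition number can be computed exactly. The matrices $\bX_\ell=\bX_{2\ell}$ are anticommuting Hermitian unitaries. For $S=\{\ell,\ell'\}$,
\[
4\bA_S^H\bA_S=
\begin{bmatrix}
2\bI&\bI+\bX_\ell\bX_{\ell'}\\
\bI+\bX_{\ell'}\bX_\ell&2\bI
\end{bmatrix}.
\]
The off-diagonal blocks are $\sqrt2$ times unitary matrices. The eigenvalues are therefore $2\pm\sqrt2$, and $\kappa=1+\sqrt2$ for every $m$.

No smaller constant works for all $m$, as the simplex bound shows. Consider any $2L\times mL$ matrix with $\kappa(\bA)<\infty$, and let $\bP_\ell$ be the orthogonal projection onto the range of $\bA_\ell$. Since $\tr\big((\sum_\ell\bP_\ell)^2\big)\ge m^2L/2$, some pair has $\tr(\bP_\ell\bP_{\ell'})\ge L(m-2)/(2m-2)$. There are then unit vectors $\bA_\ell\bw$ and $\bA_{\ell'}\bw'$ with inner product $\rho\ge\sqrt{(m-2)/(2m-2)}$. The inputs $(\bw,\pm\bw')$ have equal norms, so $\kappa(\bA)^2\ge(1+\rho)/(1-\rho)$. Letting $m\to\infty$, we conclude that $\sup_m\kappa^\star(m,1,2)=1+\sqrt2$.

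\subsection{Multiband Signals}

Divide the frequency range $[0,2\pi m/T)$ into $m$ slices of width $2\pi/T$. Let the Fourier transform of $a_\ell(t)$ equal $\sqrt T$ on slice $\ell$ and zero elsewhere. The shifts of these generators are orthonormal, so $\alpha=\beta=1$ and we may take $v_\ell=a_\ell$. The set $\U_k$ consists of the signals whose spectrum occupies at most $k$ slices. In particular, it contains every signal in this frequency range with at most $k/2$ bands, each of width at most $2\pi/T$. The Nyquist rate is $m/T$.

Multicoset samplers \cite{ME09} and modulated wideband converters \cite{ME10} with period $T$ are banks with $L=1$. If they use $2k$ channels, then by (\ref{eq:lowm}) their condition number diverges as the Nyquist rate grows while the occupied bandwidth stays fixed. The bank of Theorem~\ref{thm:main} has the same rate $2k/T$. It satisfies $\|\by\|\le\|x\|$ on $\U_{2k}$, and recovers every $x\in\U_k$ from noisy samples with
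\[
\|\hat x-x\|\le2(2k)^{2k^2}\|\be\|,
\]
at every Nyquist rate. By (\ref{eq:explicit}), each of its filters has constant gain across the frequency range, and applies a phase rotation and a delay within each slice.

\section{Conclusion}

We have shown that sparse signals in an SI space can be sampled at the minimal rate $2k/T$ with a condition number bounded in terms of $k$ alone. The rates that allow stability uniformly in the number of generators are therefore exactly the rates that allow uniqueness. The cost is a sampler whose period grows with $m$, and some such growth is unavoidable. From one additional sample per period $T$ onward, and for $m\ge4k$, the best condition number is determined up to absolute constants.

Several questions remain open. The bounds in (\ref{eq:crit}) are far apart, and we do not know whether a condition number polynomial in $k$ is possible at the minimal rate. The shortest period that keeps $\kappa$ bounded at this rate is only known to lie between $\Omega(\log m)$ and $\exp(O(m^\delta))$, for each fixed $\delta>0$. It would also be useful to replace the search in (\ref{eq:decode}) by an algebraic decoder that exploits the power sums.

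\end{document}
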